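\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\gp}{\mathcal{G}}
\providecommand\ldb{\llbracket}
\providecommand\rdb{\rrbracket}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Atomic semigroup rings without the ACCP]{Cyclic semirings, Grams monoids, and atomic semigroup rings without the ACCP}
\author{Claude}
\date{Autonomous unpublished manuscript}

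\begin{abstract}
An integral domain is atomic when its nonzero nonunits are products of irreducibles. The ascending chain condition on principal ideals (ACCP) implies atomicity, and the known atomic monoid algebras without the ACCP require either a tailor-made monoid or a special field. In the first part of this paper we consider the additive monoid $M_q$ generated by the powers of a positive rational $q$. We prove that, over every field $F$, the algebra $F[M_q]$ is atomic whenever $M_q$ is, which settles a conjecture of Gotti. When $q$ is not an integer, we find all integral domains $R$ such that $R[M_q]$ is atomic. We also show that the extension of the conjecture to algebraic numbers is false in every degree greater than one. In the second part we determine all the fields over which the algebra of a generalized Grams monoid is atomic.
\end{abstract}

\maketitle

\section{Introduction}
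\label{sec:intro}

An integral domain is called atomic when each of its nonzero nonunits is a product of irreducibles. The usual way to prove atomicity is to check the ascending chain condition on principal ideals (ACCP). Cohn~\cite{pC68} stated that the two properties are equivalent, and Grams~\cite{aG74} found the first counterexample by localizing a monoid algebra. Other counterexamples are due to Zaks~\cite{aZ82} and Roitman~\cite{mR93}. The main theorem of Gotti and Li in~\cite{GL23} provides a monoid $M$ of infinite rank such that, for every field $F$, the algebra $F[M]$ is atomic and fails the ACCP. The same authors lowered the rank to two in~\cite{GL22}, and Bu, Gotti, Li, and Zhao lowered it to one in~\cite{BGLZ24}.
\smallskip

The monoids in these theorems were designed for the purpose. Less is known about the two standard families of atomic monoids without the ACCP. The first consists of the monoids $M_q = \langle q^n \mid n \in \nn_0 \rangle$, where $q \in \qq \cap (0,1)$ and $1/q \notin \nn$. Gotti conjectured that $\qq[M_q]$ is atomic whenever $M_q$ is \cite[Conjecture~4.11]{fG22}. This was proved for $q = 3/4$ in~\cite{BGLZ24}, and for $q$ with odd denominator by Panpaliya~\cite{iP25}. The second family consists of the Grams monoid and its generalizations. Gotti, Kulkarni, and Polo~\cite{GKP26} recently proved that their algebras are atomic over several classes of fields, and they constructed fields over which these algebras are not atomic. In both cases the difficulty is that atomicity need not pass from $M$ to $F[M]$ \cite{CG19,GR25}, even if $M$ has maximal common divisors (MCDs)~\cite{BGHL26}.
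\smallskip

Section~\ref{sec:prelim} contains our terminology and the classical results that we use. In Section~\ref{sec:small}, we consider submonoids of $\rr_{\ge 0}$ in which the subgroups generated by the small elements intersect trivially. For these monoids, a divisor of small degree of a given polynomial expression must be a monomial. We deduce in Theorem~\ref{thm:criterion} that their algebras are atomic over all fields precisely when the monoid is atomic and has MCDs.
\smallskip

Our main result is Theorem~\ref{thm:main}, in Section~\ref{sec:cyclic}. It states that if $q$ is a positive rational and neither $q$ nor $1/q$ is an integer, then $R[M_q]$ is atomic if and only if the integral domain $R$ is atomic and has MCDs. Hence Gotti's conjecture holds for all $q$, and it holds over all fields. For instance,
\[
	R\big[x, x^{2/3}, x^{4/9}, x^{8/27}, \dots\big]
\]
is an atomic domain without the ACCP whenever $R$ is a field or, more generally, a Noetherian domain. It is natural to ask whether the conjecture remains true when $q$ is replaced by any positive real number $\alpha$. Theorem~\ref{thm:counterexample} shows that it does not: in each degree $d \ge 2$ there is an algebraic number $\alpha$ such that $M_\alpha$ is atomic but $R[M_\alpha]$ is not atomic for any integral domain $R$. Outside one explicit family of parameters, which we leave open, the lack of MCDs is the only obstruction (Corollary~\ref{cor:algebraic}).
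\smallskip

In Section~\ref{sec:Grams}, we turn to the generalized Grams monoids. Theorem~\ref{thm:Grams} gives a necessary and sufficient condition on a field $F$, in terms of perfect powers in its finite extensions, for the corresponding algebra to be atomic. Thus, it determines exactly when the localization in Grams' construction can be omitted.

\section{Preliminary}
\label{sec:prelim}

\subsection{General Notation}

We write $\nn$ and $\nn_0$ for the sets of positive and nonnegative integers, and $\ldb a,b \rdb$ for the set of integers $n$ with $a \le n \le b$. For a field $F$, we fix an algebraic closure $\overline{F}$. Ordinary polynomials are written in the variable $y$.

\subsection{Monoids}

All monoids are commutative and cancellative. Let $M$ be a monoid, written additively, with difference group $\gp(M)$. For $b,c \in M$, we say that $b$ \emph{divides} $c$ if $c - b \in M$. An \emph{atom} is a nonunit that is not a sum of two nonunits, and $M$ is \emph{atomic} if each nonunit is a sum of atoms. A common divisor $\delta$ of a nonempty finite subset $S$ of $M$ is a \emph{maximal common divisor} (\emph{MCD}) if every common divisor of $S - \delta$ is a unit. If every such $S$ has an MCD, then $M$ is an \emph{MCD monoid}.

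An element $b \in M$ \emph{satisfies the ACCP} if every ascending chain of principal ideals starting at $b+M$ stabilizes, and $M$ satisfies the ACCP if all its elements do. In this case $M$ is an atomic MCD monoid. Following \cite{GL22,BGLZ24}, we say that $M$ satisfies the \emph{almost ACCP} if it is atomic and each nonempty finite subset $S$ has a common divisor $\delta$ such that some element of $S - \delta$ satisfies the ACCP. All these notions apply to an integral domain through its multiplicative monoid of nonzero elements. A \emph{positive monoid} is a submonoid of $(\rr_{\ge 0},+)$.

\subsection{Monoid Domains}

Let $R$ be an integral domain. The group ring over $R$ of a torsion-free abelian group is an integral domain \cite[Theorem~8.1]{rG84}. Let $M$ be a positive monoid, and set $G = \gp(M) \subseteq \rr$. We write the elements of $R[G]$, and of its subring $R[M]$, as finite sums $f = \sum c_s x^s$. If $f \ne 0$, then $\supp f$ is the set of exponents $s$ with $c_s \neq 0$, and $\deg f$ and $\ord f$ are its maximum and minimum. We call $f$ a \emph{monomial} if $|\supp f| = 1$, and a \emph{non-monomial} if $|\supp f| \ge 2$.

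Degree and order are additive. Hence every divisor of a monomial is a monomial, the units of $R[G]$ are the elements $ux^s$ with $u \in R^\times$ and $s \in G$, and $R[M]^\times = R^\times$. It also follows that the nonunit monomials of $R[M]$ all factor into irreducibles if and only if $R$ and $M$ are both atomic. The next observation is standard.

\begin{lemma} \label{lem:degree}
	Let $F$ be a field, let $M$ be a positive monoid, and take $f \in F[M] \setminus F$. If there is $\varepsilon > 0$ such that all nonconstant divisors of $f$ in $F[M]$ have degree at least $\varepsilon$, then $f$ factors into irreducibles.
\end{lemma}

\begin{proof}
	A decomposition of $f$ into nonunits has at most $(\deg f)/\varepsilon$ factors, and a longest one consists of irreducibles.
\end{proof}

We will use the following two classical theorems.

\begin{theorem}[Gilmer--Parker {\cite[Theorem~7.13]{GP74}}] \label{thm:GP}
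	Let $F$ be a field, and let $G$ be a torsion-free abelian group in which each nonzero element belongs to $kG$ for only finitely many $k \in \nn$. Then $F[G]$ is a unique factorization domain.
\end{theorem}

\begin{theorem}[Vahlen--Capelli; see {\cite[Chapter~VI, Theorem~9.1]{sL02}}] \label{thm:VC}
	Let $L$ be a field, and take $\theta \in L^\times$ and $m \in \nn$ with $4 \nmid m$. If $\theta$ is not a $p$-th power in $L$ for any prime $p$ dividing $m$, then $y^m - \theta$ is irreducible over $L$.
\end{theorem}

\section{Divisors of Small Degree}
\label{sec:small}

The goal of this section is a criterion for atomicity that does not require us to know how any polynomial factors. It rests on the fact that a group algebra is a free module over the algebra of a subgroup.

\begin{lemma} \label{lem:coset}
	Let $F$ be a field, and let $H \subseteq G$ be subgroups of $\rr$. Let $f = \sum_{i=1}^n x^{s_i} f_i$, where $f_1, \dots, f_n \in F[H]$ and $s_1, \dots, s_n \in G$ are pairwise incongruent modulo $H$. If $g \in F[H]$ divides $f$ in $F[G]$, then $g$ divides each $f_i$ in $F[H]$.
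\end{lemma}

\begin{proof}
	Extend $\{s_1, \dots, s_n\}$ to a set $T$ of representatives of $G/H$. Then $\{x^t \mid t \in T\}$ is a basis of $F[G]$ over $F[H]$. Writing $f = g \sum_{t \in T} x^t h_t$ with $h_t \in F[H]$ and comparing coordinates, we obtain $f_i = g h_{s_i}$.
\end{proof}

For a positive monoid $M$ and $\varepsilon > 0$, let $\gp_\varepsilon(M)$ be the subgroup of $\rr$ generated by $M \cap [0,\varepsilon)$. We call $M$ \emph{separated} if
\[
	\bigcap_{\varepsilon > 0} \gp_\varepsilon(M) = \{0\}.
\]

\begin{prop} \label{prop:small}
	Let $R$ be an integral domain, and let $M$ be a separated positive monoid. For each nonzero $f \in R[M]$, there is $\varepsilon > 0$ such that every divisor of $f$ in $R[M]$ of degree less than $\varepsilon$ is a monomial.
\end{prop}

\begin{proof}
	Let $F$ be the quotient field of $R$. The groups $\gp_\varepsilon(M)$ form a chain with trivial intersection. Hence we can choose $\varepsilon$ so that the finitely many elements of $\supp f$ are pairwise incongruent modulo $H := \gp_\varepsilon(M)$. Let $g$ be a divisor of $f$ in $R[M]$ with $\deg g < \varepsilon$. Then $g \in F[H]$. By Lemma~\ref{lem:coset}, the element $g$ divides each nonzero coefficient of $f$ in $F[H]$, and so it is a monomial.
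\end{proof}

We can now prove the criterion. The use of MCDs to remove monomial factors goes back to Roitman's work on polynomial rings~\cite{mR93}. Hypothesis~(2) below is the one under which Blitz, Gotti, Han, and Liang~\cite{BGHL26} proved the ascent of the MCD property. The essential case for us is hypothesis~(1), since $M_q$ does not satisfy~(2) when $q \in \qq_{>0} \setminus \nn$.

\begin{theorem} \label{thm:criterion}
	Let $M$ be a positive monoid with difference group $G$, and assume one of the following:
	\begin{enumerate}
		\item $M$ is separated;
		\item each nonzero element of $G$ belongs to $kG$ for only finitely many $k \in \nn$.
	\end{enumerate}
	Then the following conditions are equivalent.
	\begin{enumerate}
		\item[(a)] $M$ is an atomic MCD monoid.
		\item[(b)] $R[M]$ is atomic for every atomic MCD domain $R$.
		\item[(c)] $F[M]$ is atomic for every field $F$.
		\item[(d)] $\qq[M]$ is atomic.
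	\end{enumerate}
\end{theorem}

\begin{proof}
	(a) $\Rightarrow$ (b): Let $F$ be the quotient field of $R$, and take a nonzero nonunit $f \in R[M]$. The number of non-monomial factors in a decomposition of $f$ in $R[M]$ is bounded. Under~(1), it is at most $(\deg f)/\varepsilon$, where $\varepsilon$ is given by Proposition~\ref{prop:small}. Under~(2), it is at most the number of prime factors of $f$ in $F[G]$, by Theorem~\ref{thm:GP}. We can therefore write
	\[
		f = c x^m g_1 \cdots g_k,
	\]
	where $c \in R$, $m \in M$, the $g_i$ are non-monomials of $R[M]$, and $k \in \nn_0$ is as large as possible. Let $c_i$ be an MCD of the nonzero coefficients of $g_i$, and let $m_i$ be an MCD of $\supp g_i$. After moving each $c_i x^{m_i}$ into the factor $cx^m$, we can assume that every monomial dividing $g_i$ is a unit. By the maximality of $k$, no $g_i$ is a product of two non-monomials. Hence each $g_i$ is irreducible. Since $R$ and $M$ are atomic, $cx^m$ is a unit or a product of irreducibles.
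	\smallskip

	(b) $\Rightarrow$ (c) $\Rightarrow$ (d): These are clear.
	\smallskip

	(d) $\Rightarrow$ (a): The monoid $M$ is atomic because the nonunit monomials of $\qq[M]$ factor into irreducibles. Singletons have MCDs, so let $S$ be a finite subset of $M$ with $|S| \ge 2$. Set $s = \max S$ and
	\[
		f = x^s + 2 \sum_{t \in S \setminus \{s\}} x^t.
	\]
	Eisenstein's argument shows that $f$ is not a product of two non-monomials $g,h \in \qq[M]$. Indeed, as $\ff_2[M]$ is a domain, we could rescale $g$ and $h$ so that their coefficients lie in the localization $\zz_{(2)}$. Their leading coefficients are then units of $\zz_{(2)}$, and their reductions modulo $2$ are monomials because their product is $x^s$. Thus, the lowest coefficients of $g$ and $h$ lie in $2\zz_{(2)}$, which is impossible because their product is $2$.

	Consequently, a factorization of $f$ into irreducibles has exactly one non-monomial factor, and so $f = x^\delta g$ with $\delta \in M$ and $g$ irreducible. The set $S - \delta = \supp g$ has no nonzero common divisor in $M$. Hence $\delta$ is an MCD of $S$.
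\end{proof}

Some hypothesis on $M$ is needed, as there are atomic MCD submonoids of $\qq_{\ge 0}$ whose algebras over $\ff_p$ are not atomic \cite[Theorem~3.15]{BGHL26}.

\section{Semigroup Rings of Cyclic Semirings}
\label{sec:cyclic}

For a real number $\alpha > 0$, let $M_\alpha = \langle \alpha^n \mid n \in \nn_0 \rangle$ be the additive monoid of the semiring $\nn_0[\alpha]$. Its difference group is $\zz[\alpha]$. A \emph{representation} of $s \in M_\alpha$ is a polynomial $P \in \nn_0[y]$ with $P(\alpha) = s$. In this section we decide when $R[M_\alpha]$ is atomic for a nonintegral rational $\alpha$, and then we examine what happens for irrational $\alpha$.

\begin{prop} \label{prop:separated}
	If $\alpha \ge 1$, then $M_\alpha$ is a separated atomic MCD monoid. If $\alpha < 1$ and $\alpha^{-1} \notin \zz[\alpha]$, then $M_\alpha$ is separated and atomic, and $\alpha^n$ is an atom for every $n \in \nn_0$.
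\end{prop}

\begin{proof}
	If $\alpha \ge 1$, then each bounded interval contains only finitely many elements of $M_\alpha$, which gives the first statement. Now assume that $\alpha < 1$ and $\alpha^{-1} \notin \zz[\alpha]$. An element of $M_\alpha$ that is less than $\alpha^n$ is a sum of powers $\alpha^i$ with $i > n$. Therefore
	\[
		\gp_{\alpha^n}(M_\alpha) \subseteq \alpha^{n+1} \zz[\alpha].
	\]
	Since $\alpha$ is a nonunit of the Noetherian domain $\zz[\alpha]$, Krull's intersection theorem gives $\bigcap_{n} \alpha^{n+1} \zz[\alpha] = \{0\}$. Hence $M_\alpha$ is separated. Moreover, $\alpha^n \notin \alpha^{n+1}\zz[\alpha]$, and so $\alpha^n$ is not a sum of smaller elements of $M_\alpha$. Thus, all the generators are atoms.
\end{proof}

It is stated in \cite[Example~3.8]{GL22} that the monoids in the next lemma satisfy the almost ACCP. We prove the precise form that we need.

\begin{lemma} \label{lem:rational}
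	Let $q = a/b$, where $a,b \in \nn$ are coprime and $2 \le a < b$. Each nonempty finite subset $S$ of $M_q$ has a common divisor $\delta$ such that some element of $S - \delta$ has only finitely many divisors. In particular, $M_q$ is an MCD monoid.
\end{lemma}

\begin{proof}
	Choose $n$ such that $S \subseteq M' := \langle 1, q, \dots, q^n \rangle$. Let $k$ be the largest nonnegative integer with $S - kq^n \subseteq M'$, and set $\delta = kq^n$. Then there is $t \in S - \delta$ such that $t - q^n \notin M'$. Let $P = \sum_i c_i y^i$ be a representation of $t$ with $c_i = 0$ for $i > n$. The identity
	\begin{equation} \label{eq:chain}
		aq^i = aq^{i+1} + (b-a)q^{i+1}
	\end{equation}
	shows that $aq^i - q^n \in M'$ for every $i \in \ldb 0,n \rdb$. Hence $c_i < a$ for every $i$.

	Suppose that $t$ has another representation. By Gauss's lemma, it has the form $P + (by - a)\sum_i u_i y^i$, where the integers $u_i$ are not all zero. Setting $u_{-1} = 0$, we obtain
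	\[
		c_i + b u_{i-1} - a u_i \ge 0 \quad \text{for every } i \in \nn_0.
	\]
	As $c_i < a$, the first nonzero $u_i$ is negative. If $j$ is the largest index with $u_j < 0$, then $c_{j+1} + bu_j - au_{j+1} \le c_{j+1} - b < 0$, a contradiction. Thus, $P$ is the only representation of $t$, and so $t$ has only finitely many divisors. Finally, $S - \delta$ has a largest common divisor $\delta'$ in the usual order of $\rr$, and $\delta + \delta'$ is an MCD of $S$.
\end{proof}

We now have all the ingredients for the main result.

\begin{theorem} \label{thm:main}
	Let $R$ be an integral domain, and let $q$ be a positive rational such that neither $q$ nor $1/q$ is an integer. Then the following statements hold.
	\begin{enumerate}
		\item $R[M_q]$ is atomic if and only if $R$ is an atomic MCD domain.
		\item If $q < 1$, then $R[M_q]$ does not satisfy the ACCP, and it satisfies the almost ACCP if and only if $R$ satisfies the ACCP.
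	\end{enumerate}
\end{theorem}

\begin{proof}
	Write $q = a/b$ in lowest terms, so that $a,b \ge 2$ and $q^{-1} \notin \zz[1/b] = \zz[q]$. By Proposition~\ref{prop:separated} and Lemma~\ref{lem:rational}, the monoid $M_q$ is a separated atomic MCD monoid. In addition, each $q^n$ is an atom. For $q<1$ this is part of Proposition~\ref{prop:separated}. For $q > 1$ it holds because $1$ is the least nonzero element of $M_q$ and, when $n \ge 1$, a sum of lower powers of $q$ has denominator dividing $b^{n-1}$.
	\smallskip

	(1) If $R$ is an atomic MCD domain, then $R[M_q]$ is atomic by Theorem~\ref{thm:criterion}. Conversely, assume that $R[M_q]$ is atomic. Then $R$ is atomic. Given nonzero $c_0, \dots, c_n \in R$, consider $f = \sum_{i=0}^n c_i x^{q^i}$. Since $\deg f$ is an atom of $M_q$, a factorization of $f$ into irreducibles has exactly one nonconstant factor. Thus, $f = cg$ with $c \in R$ and $g$ irreducible. The coefficients $c_i/c$ of $g$ have no nonunit common divisor, and so $c$ is an MCD of $\{c_0, \dots, c_n\}$.
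	\smallskip

	(2) By~\eqref{eq:chain}, the ideals $x^{aq^n}R[M_q]$ with $n \in \nn_0$ form a strictly ascending chain. Hence $x^a$ does not satisfy the ACCP. If some nonzero $c \in R$ fails the ACCP in $R$, then it also fails it in $R[M_q]$. As the only common divisors of $c$ and $x^a$ are units, $R[M_q]$ then fails the almost ACCP.

	Assume now that $R$ satisfies the ACCP. Then $R[M_q]$ is atomic by part~(1). Let $T$ be a nonempty finite set of nonzero elements of $R[M_q]$, and apply Lemma~\ref{lem:rational} to the union of their supports. We obtain a common divisor $x^\delta$ of $T$ and an element $f \in T$ such that the support of $f_0 := f/x^\delta$ contains an element $t$ with finitely many divisors. The degree of a monomial dividing $f_0$ is a divisor of $t$. Together with Proposition~\ref{prop:small}, this gives $\varepsilon > 0$ such that every nonconstant divisor of $f_0$ has degree at least $\varepsilon$.

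	Let $(f_n R[M_q])_{n \in \nn_0}$ be an ascending chain. The quotients $f_n/f_{n+1}$ divide $f_0$, and their degrees add up to at most $\deg f_0$. Hence all but finitely many of them belong to $R$. Applying the ACCP of $R$ to the leading coefficients of the $f_n$, we see that all but finitely many of these quotients are units. Thus, $f_0$ satisfies the ACCP.
\end{proof}

If $q \in \nn$, then $M_q = \nn_0$, and if $1/q$ is an integer greater than $1$, then $M_q$ has no atoms. We therefore obtain \cite[Conjecture~4.11]{fG22} over an arbitrary field.

\begin{cor} \label{cor:conjecture}
	For every field $F$ and every $q \in \qq_{>0}$, the algebra $F[M_q]$ is atomic if and only if $M_q$ is atomic. If $q < 1$ and $1/q \notin \nn$, then $F[M_q]$ satisfies the almost ACCP but not the ACCP.
\end{cor}

These algebras are integral over $F[x]$, and so they have Krull dimension one. The criterion also applies to irrational parameters.

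\begin{cor} \label{cor:algebraic}
	Let $\alpha > 0$ be a real number such that $\alpha \ge 1$, or $\alpha^{-1} \notin \zz[\alpha]$, or $\zz[\alpha] \cap \qq = \zz$. Then conditions \emph{(a)--(d)} of Theorem~\ref{thm:criterion} are equivalent for $M = M_\alpha$.
\end{cor}

\begin{proof}
	By Proposition~\ref{prop:separated}, we can assume that $\alpha^{-1} \in \zz[\alpha]$ and $\zz[\alpha] \cap \qq = \zz$. Then $\alpha$ is algebraic, and so each nonzero $v \in \zz[\alpha]$ divides some $n \in \nn$ in the ring $\zz[\alpha]$. If $v \in k\zz[\alpha]$, then $n/k \in \zz[\alpha] \cap \qq = \zz$. Hence hypothesis~(2) of Theorem~\ref{thm:criterion} holds.
\end{proof}

The parameters not covered by Corollary~\ref{cor:algebraic} are the algebraic numbers in $(0,1)$ whose primitive minimal polynomial lies in $\pm 1 + py\zz[y]$ for some prime $p$. We do not know whether the corollary holds for all of them.

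\begin{example}
	Take $d \in \nn$ and set $\alpha = (2/3)^{1/d}$. Then $\alpha$ has degree $d$, and so $M_\alpha = \bigoplus_{i=0}^{d-1} \alpha^i M_{2/3}$. Working in each coordinate, we see that $M_\alpha$ is an atomic MCD monoid without the ACCP. Since $\alpha^{-1}$ is not an algebraic integer, $\alpha^{-1} \notin \zz[\alpha]$. Hence $R[M_\alpha]$ is atomic and fails the ACCP for every atomic MCD domain $R$.
\end{example}

For rational parameters the MCD condition was automatic. We finish this section by showing that it can fail in every higher degree, so that Corollary~\ref{cor:conjecture} does not extend even to quadratic irrationals. The first atomic monoid of rank one whose algebras are all non-atomic was constructed by Gotti and Rabinovitz~\cite{GR25}, who also used a finite set without an MCD.

\begin{theorem} \label{thm:counterexample}
	For an integer $d \ge 2$, let $\alpha$ be the positive root of $w = 5y^d + y - 3$. Then $\alpha$ has degree $d$ and $M_\alpha$ is atomic, but $R[M_\alpha]$ is not atomic for any integral domain $R$.
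\end{theorem}

\begin{proof}
	If $z$ is a complex number with $|z| \ge 1$, then $|5z^d| > |z| + 3$. Hence all roots of $w$ lie in the open unit disc. If $w$ were a product of two nonconstant polynomials in $\zz[y]$, then one of them would have leading coefficient $\pm 1$, and its constant term would be a nonzero integer of absolute value less than $1$. Thus, $w$ is irreducible, and $\zz[\alpha] \cong \zz[y]/(w)$ by Gauss's lemma. In particular, $\zz[\alpha]/(\alpha) \cong \ff_3$, and so $M_\alpha$ is atomic by Proposition~\ref{prop:separated}. For $k \in \nn_0$, set
	\[
		P_k = 3 + w \sum_{i=0}^{k-1} y^{di} = 3y^{dk} + \sum_{i=0}^{k-1} \big( y^{di+1} + 2y^{d(i+1)} \big) \quad \text{and} \quad Q_k = y + yP_k.
	\]

	\noindent {\it Claim 1:} The representations of $3$ are the $P_k$, and those of $4\alpha$ are the $Q_k$.
	\smallskip

	\noindent {\it Proof of Claim 1:} Clearly, $P_k(\alpha) = 3$ and $Q_k(\alpha) = 4\alpha$. Let $(c,e)$ be $(3,0)$ or $(4,1)$. A representation of $c\alpha^e$ has the form $cy^e + w\sum_i u_i y^i$ with $u_i \in \zz$. Set $u_i = 0$ for $i < 0$. Since the coefficients of a representation are nonnegative,
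	\begin{equation} \label{eq:carry}
		3u_e \le c + u_{e-1} + 5u_{e-d} \quad \text{and} \quad 3u_i \le u_{i-1} + 5u_{i-d} \ \text{ for } i \ne e.
	\end{equation}
	Set $I = e + d\nn_0$. If $i \notin I$, then $i - d \notin I$, and if $i \in I$, then $i - 1 \notin I$. Using~\eqref{eq:carry}, we find by induction that $u_i \le 1$ for $i \in I$ and $u_i \le 0$ for $i \notin I$. If $j$ were the largest index with $u_j < 0$, then~\eqref{eq:carry} would give $3u_{j+d} \le 1 - 5 < 0$, a contradiction. Hence $u_i = 0$ for $i \notin I$ and $u_i \in \{0,1\}$ for $i \in I$. Finally, for $i \in I$ the equality $u_{i+d} = 1$ forces $u_i = 1$. Thus, $\sum_i u_i y^i = y^e \sum_{i=0}^{k-1} y^{di}$ for some $k \in \nn_0$, which proves the claim.
	\medskip

	\noindent {\it Claim 2:} The set $\{3, 4\alpha\}$ has no MCD in $M_\alpha$.
	\smallskip

	\noindent {\it Proof of Claim 2:} Let $\delta$ be a common divisor, and let $A$, $B$, and $B'$ be representations of $\delta$, $3 - \delta$, and $4\alpha - \delta$. By Claim~1, there are $k,l \in \nn_0$ with $A + B = P_k$ and $A + B' = Q_l$. The coefficient of $y^i$ is at most $1$ in $P_k$ when $i \not\equiv 0 \pmod d$, and at most $1$ in $Q_l$ when $i \not\equiv 1 \pmod d$. So all coefficients of $A$ are at most $1$. Also, $A(0) = 0$ because $Q_l(0) = 0$.

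	The coefficient of $y^{dk}$ in $P_k$ is $3$ if $k = 0$ and $5$ otherwise, while that of $y^{dl+1}$ in $Q_l$ is at least $4$. Therefore $3\alpha^{dk}$ divides $3 - \delta$ and $3\alpha^{dl+1}$ divides $4\alpha - \delta$. The representations of $3$ show that $\alpha^{di}$ and $\alpha^{di+1}$ divide $3$ for every $i \in \nn_0$. Hence, for $n \ge \max\{k,l\}$, the element $\alpha^{dn+1}$ divides both $3 - \delta$ and $4\alpha - \delta$. This proves the claim.
	\medskip

	Now set $G = \zz[\alpha]$ and $v = 4\alpha - 3$. If $v \in pG$ for a prime $p$, then $w$ divides the nonzero polynomial $4y - 3$ in $\ff_p[y]$. Comparing degrees gives $p = 5$, but $y - 3$ does not divide $4y - 3$ in $\ff_5[y]$. Thus, $v \notin pG$ for every prime $p$, and so $G/\zz v$ is torsion-free. It follows that $R[G]/(x^v - 1) \cong R[G/\zz v]$ is an integral domain. Hence $f = x^{4\alpha} - x^3$ is a prime element of $R[G]$.

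	Suppose that $f$ is a product of irreducibles of $R[M_\alpha]$. Then all the factors but one are units of $R[G]$, and so $f = x^\delta g$ with $\delta \in M_\alpha$ and $g$ irreducible in $R[M_\alpha]$. This makes $\delta$ an MCD of $\{3,4\alpha\}$, contradicting Claim~2.
\end{proof}

\section{Grams' Construction without Localization}
\label{sec:Grams}

Let $(d_n)_{n \in \nn}$ be an unbounded sequence of positive integers with $d_n \mid d_{n+1}$ for every $n$. Let $(r_n)_{n \in \nn}$ be a sequence of pairwise coprime integers greater than $1$, each of them coprime to every $d_j$. Throughout this section,
\[
	M := \langle a_n \mid n \in \nn \rangle, \quad \text{where } a_n := \frac{1}{d_n r_n},
\]
and $G := \gp(M) = \bigcup_n (d_n r_1 \cdots r_n)^{-1}\zz$. Following~\cite{GKP26}, we call $M$ a \emph{generalized Grams monoid}. The Grams monoid is obtained when $d_n = 2^n$ and $r_n$ is the $n$-th odd prime. By \cite[Theorem~1.1]{GKP26}, the monoid $M$ is atomic and $F[M]$ fails the ACCP for every field $F$. The same theorem shows that $F[M]$ is atomic when $F$ is finitely generated over $\qq$, over an algebraic extension of a finite field, or over an algebraically closed or real closed field. Fields for which $F[M]$ is not atomic are given in \cite[Theorems~1.2 and~1.3]{GKP26}.

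Let $\DD$ be the set of positive integers dividing some $d_n$, and let $\PP$ be the infinite set of primes dividing some $r_n$. We will show that the atomicity of $F[M]$ is equivalent to the following condition on $F$.
\begin{itemize}
	\item[($*$)] For every finite extension $L$ of $F$, each $\theta \in L^\times$ that is an $m$-th power in $L$ for infinitely many $m \in \DD$ is a $p$-th power in $L$ for infinitely many $p \in \PP$.
\end{itemize}

Set $D = \bigcup_n d_n^{-1}\zz$ and $N = D \cap \rr_{\ge 0} \subseteq M$. The ring $F[N]$ is the ascending union of the polynomial rings $F[x^{1/d_n}]$, and so its finitely generated ideals are principal. The class of $a_n$ in $G/D$ has order $r_n$, and $G/D$ is the direct sum of the cyclic groups generated by these classes. Hence the set $C$ of finite sums $\sum_n c_n a_n$ with $c_n \in \ldb 0, r_n - 1 \rdb$ is a set of representatives of $G/D$, and $M = C + N$. We call the integers $c_n$ the \emph{digits} of any element of $\sum_n c_n a_n + N$. Each $f \in F[M]$ can now be written uniquely as
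\[
	f = \sum_{c \in C} x^c f_c \quad \text{with } f_c \in F[N].
\]
We say that $f$ is \emph{primitive} if its components $f_c$ generate the unit ideal of $F[N]$. Our first lemma reduces the problem to the elements of $F[N]$. A reduction of this kind also appears in \cite[Section~4]{GKP26}.

\begin{lemma} \label{lem:primitive}
	Every nonconstant primitive element of $F[M]$ factors into irreducibles.
\end{lemma}

\begin{proof}
	Let $f$ be such an element. Choose $k \in \nn$ such that each $c \in C$ with $f_c \ne 0$ has $c_n = 0$ for all $n > k$. These elements $c$ are pairwise incongruent modulo $H := D + \sum_{n > k} \zz a_n$. Let $g$ be a divisor of $f$ in $F[M]$ with $\deg g < \min\{a_1, \dots, a_k\}$. Then $g \in F[H]$. By Lemma~\ref{lem:coset}, the element $g$ divides every $f_c$ in $F[H]$, and so it divides $1$. Thus, $g = ux^m$ for some $u \in F^\times$ and $m \in M \cap H$.

	Since $f$ is primitive, some $f_c$ has a nonzero constant term. Then $c \in \supp f$, and so $c - m \in M$. As $m \in H$, the first $k$ digits of $c - m$ are those of $c$, whence $c - m \ge c$. Therefore $m = 0$, and Lemma~\ref{lem:degree} applies.
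\end{proof}

The second lemma bounds the degrees of radical extensions from below. For finitely generated fields, bounds of this type are proved in \cite[Lemma~3.3]{GKP26}, where norms are used in a similar way.

\begin{lemma} \label{lem:radical}
	Assume that $F$ satisfies $(*)$. Let $L$ be a finite extension of $F$, and let $\theta \in L^\times$ be a $p$-th power in $L$ for only finitely many $p \in \PP$. Then there is $\kappa \in \nn$ such that $[L(\eta) : L] \ge m/\kappa$ whenever $m \in \nn$, $1/m \in G$, and $\eta^m = \theta$.
\end{lemma}

\begin{proof}
	For such a pair $(m,\eta)$, set $e = [L(\eta):L]$ and $k = m/\gcd(m,e)$. It suffices to show that the integers $k$ arising in this way are bounded. Taking norms in $\eta^m = \theta$ shows that $\theta^e$ is an $m$-th power in $L$. Hence $\theta^{\gcd(m,e)} = \gamma^m$ for some $\gamma \in L^\times$, and so
	\begin{equation} \label{eq:norm}
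		\theta = \zeta \gamma^k \quad \text{for some root of unity } \zeta \in L.
	\end{equation}

	Every prime $\ell$ dividing $m$ lies in $\DD \cup \PP$. By $(*)$ and the hypothesis on $\theta$, the element $\theta$ is an $\ell$-th power in $L$ for only finitely many primes $\ell \in \DD \cup \PP$. Suppose that $\ell$ is an odd prime for which $\theta$ is not an $\ell$-th power, and let $\ell^j$ be the largest power of $\ell$ dividing $m$. By Theorem~\ref{thm:VC}, the element $\eta^{m/\ell^j}$ has degree $\ell^j$ over $L$. Then $\ell^j \mid e$, and so $\ell \nmid k$. Thus, only finitely many primes divide any of the integers $k$.

	Suppose that these integers are unbounded. Then there is a prime $\ell$ such that each power of $\ell$ divides one of them. All powers of $\ell$ belong to $\DD$, because a prime of $\PP$ has bounded exponent in the integers $m$. Let $\mu$ be the group of roots of unity in $L$ whose order is a power of $\ell$. Set $t = |\mu|$ if $\mu$ is finite. Otherwise set $t = 1$, and note that in this case every element of $\mu$ is an $\ell$-th power in $\mu$. In both cases, $\zeta^t$ is an $\ell^j$-th power in $L$ for every root of unity $\zeta \in L$ and every $j \in \nn$. By~\eqref{eq:norm}, the same is true of $\theta^t$. Now $(*)$ shows that $\theta^t$ is a $p$-th power in $L$ for infinitely many $p \in \PP$. Since $t$ is coprime to these primes, $\theta$ is also a $p$-th power for all of them, a contradiction.
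\end{proof}

With these lemmas, we can identify the fields over which no localization is needed.

\begin{theorem} \label{thm:Grams}
	For a field $F$, the algebra $F[M]$ is atomic if and only if $F$ satisfies $(*)$.
\end{theorem}

\begin{proof}
	Assume first that $F$ satisfies $(*)$, and take a nonzero $f \in F[M]$. If $\Delta$ generates the ideal of $F[N]$ generated by the components of $f$, then $f/\Delta$ is primitive. By Lemma~\ref{lem:primitive}, it suffices to factor $\Delta$, which lies in $F[x^{1/d_j}]$ for some $j$. Nonconstant monomials factor into irreducibles because $M$ is atomic. So we only need to consider $\varphi = h(x^{1/d_j})$, where $h \in F[y]$ is irreducible and $h(0) \ne 0$. Let $\theta \in \overline{F}$ be a root of $h$, and set $L = F(\theta)$.
	\smallskip

	Case 1: $\theta$ is a $p$-th power in $L$ for infinitely many $p \in \PP$. Choose such a prime $p$ dividing $r_n$ for some $n \ge j$. Then $1/(d_j p)$ is a multiple of $a_n$, and so $z := x^{1/(d_j p)}$ belongs to $F[M]$. The polynomial $h(y^p)$ is reducible over $F$, as it has a root in $L$ and its degree exceeds $[L:F]$. Since $\varphi = h(z^p)$, it is enough by Lemma~\ref{lem:primitive} to show that $\pi(z)$ is primitive for each irreducible factor $\pi$ of $h(y^p)$.

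	Write $\pi = \sum_{i=0}^{p-1} y^i \pi_i(y^p)$ with $\pi_i \in F[y]$. If an irreducible $\rho \in F[y]$ divided every $\pi_i$, then $\rho(y^p)$ would divide $\pi$ and hence $h(y^p)$. Then $\rho$ and $h$ would be associates, and $h(y^p)$ would divide its proper factor $\pi$. Thus, the $\pi_i$ generate the unit ideal of $F[y]$. The numbers $i/(d_j p)$ with $i \in \ldb 0,p-1 \rdb$ are pairwise incongruent modulo $D$. Therefore the components of $\pi(z)$ include the elements $x^{\nu_i}\pi_i(x^{1/d_j})$ for certain $\nu_i \in N$ with $\nu_0 = 0$. As $\pi_0(0) = \pi(0) \neq 0$, the component $\pi_0(x^{1/d_j})$ is comaximal in $F[N]$ with every monomial. Hence the ideal generated by the components contains every $\pi_i(x^{1/d_j})$, and so $\pi(z)$ is primitive.
	\smallskip

	Case 2: $\theta$ is a $p$-th power in $L$ for only finitely many $p \in \PP$. Take $\kappa$ as in Lemma~\ref{lem:radical}, and let $g$ be a nonconstant divisor of $\varphi$ in $F[M]$. Choose $m \in \nn$ such that $1/(d_j m) \in G$ and both $g$ and $\varphi/g$ are polynomials in $x^{1/(d_j m)}$. Then $g = g_0(x^{1/(d_j m)})$ for a nonconstant divisor $g_0$ of $h(y^m)$ in $F[y]$. Since the roots of $h$ are conjugate over $F$, the polynomial $g_0$ has a root $\eta$ with $\eta^m = \theta$. Hence $\deg g_0 \ge [L(\eta):L] \ge m/\kappa$, and so $\deg g \ge 1/(d_j \kappa)$. By Lemma~\ref{lem:degree}, the element $\varphi$ factors into irreducibles. We conclude that $F[M]$ is atomic.
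	\medskip

	Conversely, assume that $(*)$ fails for a finite extension $L \subseteq \overline{F}$ and an element $\theta \in L^\times$.
	\medskip

	\noindent {\it Claim:} There is a homomorphism $\xi \colon G \to \overline{F}^\times$ such that $\xi(1) = \theta$, the element $\xi(1/m)$ lies in $L$ for infinitely many $m \in \DD$, and $E := L(\xi(D))$ is an ascending union of finite extensions of $L$ whose degrees are coprime to every $r_n$.
	\smallskip

	\noindent {\it Proof of Claim:} The set of $m \in \DD$ for which $\theta$ is an $m$-th power in $L$ is infinite and closed under least common multiples. So it contains a strictly increasing sequence $(m_i)_{i \in \nn}$ with $m_i \mid m_{i+1}$. The sets of $m_i$-th roots of $\theta$ in $L$ form an inverse system of nonempty finite sets. An element of its inverse limit defines a homomorphism $\xi$ from $D_0 := \bigcup_i m_i^{-1}\zz$ to $L^\times$ with $\xi(1) = \theta$.

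	The group $D$ is the union of a finite or infinite chain $D_0 \subset D_1 \subset \cdots$ in which each index $[D_{i+1}:D_i]$ is a prime $\ell \in \DD$. Suppose that $\xi$ has been defined on $D_i$, and take $s \in D_{i+1} \setminus D_i$. We extend $\xi$ to $D_{i+1}$ by letting $\xi(s)$ be a root of $y^\ell - \xi(\ell s)$, chosen in $L(\xi(D_i))$ if possible. By Theorem~\ref{thm:VC}, the degree of $L(\xi(D_{i+1}))$ over $L(\xi(D_i))$ is $1$ or $\ell$. This defines $\xi$ on $D$, and it extends to $G$ because $\overline{F}^\times$ is divisible. The claim is proved.
	\medskip

	Let $\Xi \colon F[M] \to \overline{F}$ be the $F$-algebra homomorphism given by $x^s \mapsto \xi(s)$. If $m \in \DD$ and $\xi(1/m) \in L$, then the minimal polynomial of $\xi(1/m)$ over $F$, evaluated at $x^{1/m}$, is an element of $F[N] \cap \ker \Xi$ of degree at most $[L:F]/m$. Thus, $F[N] \cap \ker \Xi$ contains nonconstant elements of arbitrarily small degree.

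	Choose $k \in \nn$ such that, for every $n > k$, the integer $r_n$ is odd and $\theta$ is not a $p$-th power in $L$ for any prime $p$ dividing $r_n$. Take a nonconstant $\varphi \in \ker \Xi$ with $\deg \varphi < \min\{a_1, \dots, a_k\}$, and suppose that $\varphi$ factors into irreducibles. One of the factors, say $g$, belongs to $\ker \Xi$. The bound on the degree gives $\supp g \subseteq \langle a_{k+1}, \dots, a_l \rangle$ for some $l > k$. Set $r = r_{k+1} \cdots r_l$ and $\eta = \xi(1/r)$. The polynomial $y^r - \theta$ is irreducible over $L$ by Theorem~\ref{thm:VC}, and it remains irreducible over $E$ by the condition on degrees in the claim. Hence $1, \eta, \dots, \eta^{r-1}$ are linearly independent over $E$.

	The class of $1/r$ generates the same subgroup of $G/D$ as the classes of $a_{k+1}, \dots, a_l$. So each $c \in C$ with $g_c \ne 0$ is congruent modulo $D$ to $i_c/r$ for some $i_c \in \ldb 0, r-1 \rdb$, and the integers $i_c$ are pairwise distinct. Summing over these $c$, we obtain
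	\[
		0 = \Xi(g) = \sum_c \eta^{i_c} \, \xi(c - i_c/r) \, \Xi(g_c).
	\]
	Since $\xi(c - i_c/r) \in E^\times$ and $\Xi(g_c) \in E$, it follows that $\Xi(g_c) = 0$ for every $c$. Now take a nonzero $\psi \in F[N] \cap \ker \Xi$ with $\deg \psi < \deg g$, and let $\Delta$ generate the ideal of $F[N]$ generated by $\psi$ and the components of $g$. Then $\Xi(\Delta) = 0$, and so $\Delta$ is not constant. Moreover, $\Delta$ divides $g$ in $F[M]$ and $\deg \Delta \le \deg \psi < \deg g$. This contradicts the irreducibility of $g$. Hence $F[M]$ is not atomic.
\end{proof}

It is shown in~\cite{GKP26} that the atomicity of $F[M]$ can be lost and then recovered along algebraic extensions of $F$. This cannot happen along finite extensions.

\begin{cor}
	If $F'$ is a finite extension of $F$, then $F[M]$ is atomic if and only if $F'[M]$ is atomic.
\end{cor}

\begin{proof}
	Condition $(*)$ clearly passes from $F$ to $F'$. Suppose that it holds for $F'$. Let $L$ be a finite extension of $F$, and let $\theta \in L^\times$ be an $m$-th power in $L$ for infinitely many $m \in \DD$. Then $\theta$ is a $p$-th power in $LF'$ for infinitely many $p \in \PP$. If such a prime $p$ does not divide $[LF':L]$, then taking norms shows that $\theta$ is a $p$-th power in $L$. Hence $F$ satisfies $(*)$.
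\end{proof}

We close with two applications of Theorem~\ref{thm:Grams} to specific fields.

\begin{example}
	Let $F$ be $\qq_\ell$ or $\ff_\ell(\!(t)\!)$ for a prime $\ell$, and let $L$ be a finite extension of $F$ whose residue field has $s$ elements. An element of $L^\times$ that is an $m$-th power for infinitely many $m$ has valuation zero. By Hensel's lemma, it is a $p$-th power for every prime $p$ not dividing $s(s-1)$. Hence $F[M]$ is an atomic domain without the ACCP.
\end{example}

\begin{example}
	Let $F = \bigcup_n \qq(2^{1/d_n}) \subseteq \rr$. Then $2$ is a $d_n$-th power in $F$ for every $n$. It is not a $p$-th power in $F$ for any $p \in \PP$, because $y^p - 2$ is irreducible over $\qq$ and $p$ divides no $d_n$. Hence $F[M]$ is not atomic, even though $F$ is algebraic over $\qq$.
\end{example}

\end{document}
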